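\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Sharp Weak (1,1) Inequality for the Square Function]{The Sharp Weak (1,1) Inequality for the Dyadic Square Function: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note contains a short, self-contained proof that the best constant in the weak $(1,1)$ inequality for the dyadic square function is $e^{-1/2}+\int_0^1e^{-s^2/2}\,ds$. We write the Bellman function of Bollob\'as as an average of maxima. The resulting Lipschitz bound reduces its main inequality, by truncation, to the trapezoid inequality for a concave function. Sharpness follows from the central limit theorem for the simple random walk.
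\end{abstract}

\maketitle

\section{Introduction}

Let $\cD$ be the family of dyadic intervals in $\bR$, and let $h_I=|I|^{-1/2}(\unit_{I_-}-\unit_{I_+})$ be the Haar function of $I\in\cD$, where $I_\pm$ are the two halves of $I$. For $J\in\cD$ and a real-valued $\varphi\in L^1(J)$, write $\La\varphi\Ra_J$ for the average of $\varphi$ over $J$. The dyadic square function on $J$ is given by
$$
S_J^2\varphi:=\sum_{I\in\cD,\ I\subseteq J}(\varphi,h_I)^2\,\frac{\unit_I}{|I|}.
$$
Our subject is the smallest $C$ for which
\begin{equation}\label{E:Weak}
|\{x\in J: S_J^2\varphi(x)\ge\lambda\}|\le\frac{C}{\sqrt\lambda}\int_J|\varphi|
\end{equation}
holds for all $J\in\cD$, $\varphi\in L^1(J)$ and $\lambda>0$. The answer is
\begin{equation}\label{E:K}
K:=\Psi(1),\quad\text{where}\quad \Psi(\tau):=\tau\Phi(\tau)+e^{-\tau^2/2},\qquad \Phi(\tau):=\int_0^\tau e^{-s^2/2}\,ds,\qquad\tau\in\bR.
\end{equation}
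Note that $\Psi$ is even, $\Psi(0)=1$ and $\Psi'=\Phi$.

This constant, and the special function behind the upper bound, were found by Bollob\'as \cite{Bol}. Os\k{e}kowski \cite{Os} proved that the constant is optimal. Holmes, Ivanisvili and Volberg \cite{HIV} gave another proof, based on a pair of dual Bellman functions; see also \cite{HV}.

The hard part of the upper bound is a finite difference inequality for the function of Bollob\'as, known as the main inequality. The function is given by different formulas on the two sides of a parabola, and the inequality involves three points, so a direct verification splits into cases. Some of these are left to the reader in \cite{Bol}. The complete verification in \cite[Lemma 5.2]{HIV} has five cases, the last of which ends with Sturm's algorithm. We show that only the case where all three points are inside the parabola needs a computation. The others follow from it at once if the function is written as follows.

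\begin{definition}\label{D:B}
Let $\mu$ be the measure $e^{-s^2/2}\,ds+e^{-1/2}\delta_1$ on $[0,1]$. For $x\in\bR$ and $r\ge0$, put
$$
B(x,r):=\int_{[0,1]}\max(|x|,\,sr)\,d\mu(s).
$$
\end{definition}

In Section \ref{S:Props} we read off the basic properties of $B$, prove the main inequality (Lemma \ref{L:MI}), and iterate it. The key property is that $B$ is $K$-Lipschitz for the maximum norm. In Section \ref{S:Sharp} we obtain the sharp constant (Corollary \ref{C:Sharp}). For optimality we use the following boundary Bellman function from \cite{Bol,HIV}.

\begin{definition}\label{D:L}
For $f\in\bR$ and $\lambda>0$, put
$$
\bL_b(f,\lambda):=\inf\big\{\La|\varphi|\Ra_J:\ \La\varphi\Ra_J=f,\ \ S_J^2\varphi\ge\lambda\text{ a.e. on }J\big\}.
$$
\end{definition}

We compute $\bL_b$ in Section \ref{S:Boundary} using explicit finite Haar sums. This requires no regularity theory for Bellman functions, no stochastic calculus and no invariance principle.

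\medskip

Several ingredients are borrowed. The function $B$ is that of Bollob\'as, up to normalization. Step 1 of Lemma \ref{L:MI} is the computation in the first case of \cite[Lemma 5.2]{HIV}, which follows \cite{Bol}. The iteration is the usual Burkholder--Bellman argument, and writing a special function as an integral of simpler ones is a familiar device; see \cite{OsBook} for both. The example in Section \ref{S:Boundary}, a walk stopped on a parabola and followed by one jump, is the discrete form of Os\k{e}kowski's Brownian example \cite{Os}. The contributions of this note are the truncation in Step 2 of Lemma \ref{L:MI}, which replaces the other four cases, and the direct evaluation of the example by the central limit theorem. No result from these works is used in the proofs.

\section{Properties of the Function $B$}\label{S:Props}

\subsection{Basic Properties.}

\begin{prop}\label{P:Props}
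The function $B$ satisfies:
\begin{enumerate}[\bf 1)]
\item It is even in $x$, non-decreasing in $r$, and positively homogeneous of degree one.
\item \textbf{Range:} $r\le B(x,r)\le K|x|+r$.
\item \textbf{Lipschitz Bound:} $|B(x,r)-B(x',r')|\le K\max(|x-x'|,|r-r'|)$.
\item \textbf{Obstacle Condition:} $B(x,r)=K|x|$ if $|x|\ge r$.
\item \textbf{Interior Values:} $B(x,r)=r\Psi(x/r)$ if $|x|\le r$ and $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\int d\mu=K$ and $\int s\,d\mu=1$. Properties \textbf{1)}--\textbf{4)} follow by integrating the corresponding facts about $\max(|x|,sr)$ for $0\le s\le1$. For \textbf{5)}, let $\tau=|x|/r\le1$. Then
\[
\frac{B(x,r)}{r}=\tau\int_0^\tau e^{-s^2/2}\,ds+\int_\tau^1se^{-s^2/2}\,ds+e^{-1/2}=\Psi(\tau).\qedhere
\]
\end{proof}

\subsection{The Main Inequality.}

\begin{lemma}\label{L:MI}
For all $x,a\in\bR$ and $r\ge0$,
\begin{equation}\label{E:MI}
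2B\big(x,\sqrt{r^2+a^2}\big)\le B(x+a,r)+B(x-a,r).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that both points $x\pm a$ lie in $[-r,r]$. We may assume $a>0$, so that $r>0$. The function $H(y,t):=\sqrt t\,\Psi(y/\sqrt t)$ satisfies
$$
2H_t=H_{yy}=t^{-1/2}e^{-y^2/(2t)}=:g_t(y).
$$
For $0\le b\le a$, put $t=t(b):=r^2+a^2-b^2$ and $D(b):=H(x+b,t)+H(x-b,t)$. By property \textbf{5)}, inequality \eqref{E:MI} says that $D(0)\le D(a)$. Differentiating,
$$
D'(b)=\int_{x-b}^{x+b}g_t(y)\,dy-b\big(g_t(x+b)+g_t(x-b)\big).
$$
The function $g_t$ is concave on $[-\sqrt t,\sqrt t]\supseteq[-r,r]\supseteq[x-b,x+b]$. Its integral is therefore at least the area of the inscribed trapezoid, that is, $D'(b)\ge0$.

\emph{Step 2.} For arbitrary $x$ and $a$, move each of the points $x\pm a$ to the nearest point of $[-r,r]$. Write the new points as $x'\pm a'$, and let $\delta$ be the sum of the two distances moved. By property \textbf{4)}, the right side of \eqref{E:MI} drops by exactly $K\delta$. On the other hand,
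$$
|x-x'|\le\frac\delta2\qquad\text{and}\qquad\Big|\sqrt{r^2+a^2}-\sqrt{r^2+a'^2}\Big|\le|a-a'|\le\frac\delta2,
$$
so by property \textbf{3)} the left side drops by at most $K\delta$. With Step 1 applied to $x'$ and $a'$, this gives
\begin{align*}
2B\big(x,\sqrt{r^2+a^2}\big)&\le 2B\big(x',\sqrt{r^2+a'^2}\big)+K\delta\\
&\le B(x'+a',r)+B(x'-a',r)+K\delta=B(x+a,r)+B(x-a,r).\qedhere
\end{align*}
\end{proof}

\subsection{Iterating the Main Inequality.}

\begin{theorem}\label{T:Iter}
Let $\varphi\in L^1(J)$, $f=\La\varphi\Ra_J$ and $\lambda>0$. Then
\begin{equation}\label{E:Iter}
B(f,\sqrt\lambda)\le K\La|\varphi|\Ra_J+\sqrt\lambda\,\frac{|\{S_J^2\varphi<\lambda\}|}{|J|}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi_n$ be the function equal to $\La\varphi\Ra_I$ on each dyadic $I\subseteq J$ of length $2^{-n}|J|$, and put
$$
S_n^2:=\sum_{k=1}^n(\varphi_k-\varphi_{k-1})^2,\qquad r_n:=\sqrt{(\lambda-S_n^2)_+}.
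$$
Then $\varphi_0=f$, $r_0=\sqrt\lambda$, and $S_n^2$ increases to $S_J^2\varphi$. On an interval $I$ as above, $\varphi_n$ is a constant $x$, and $\varphi_{n+1}=x\pm a$ on the two halves. Hence $r_{n+1}$ equals a constant $r$ on all of $I$, and $r_n\le\sqrt{r^2+a^2}$ there. By \eqref{E:MI} and monotonicity of $B$ in its second variable,
$$
\La B(\varphi_n,r_n)\Ra_I\le\La B(\varphi_{n+1},r_{n+1})\Ra_I.
$$
Summing over $I$, iterating, and using property \textbf{2)}, we get
$$
B(f,\sqrt\lambda)\le\La B(\varphi_n,r_n)\Ra_J\le K\La|\varphi_n|\Ra_J+\La r_n\Ra_J\le K\La|\varphi|\Ra_J+\La r_n\Ra_J.
$$
As $n\to\infty$, the bounded functions $r_n$ decrease to $\sqrt{(\lambda-S_J^2\varphi)_+}\le\sqrt\lambda\,\unit_{\{S_J^2\varphi<\lambda\}}$, and \eqref{E:Iter} follows.
\end{proof}

\section{The Sharp Inequality for the Square Function}\label{S:Sharp}

The next formula is \cite[Theorem 3.3]{HIV}. We prove it in Section \ref{S:Boundary}; only the case $f=0$ is needed for the sharp constant.

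\begin{theorem}\label{T:Lb}
For all $f\in\bR$ and $\lambda>0$, we have $\bL_b(f,\lambda)=B(f,\sqrt\lambda)/K$.
\end{theorem}

\begin{corollary}\label{C:Sharp}
Inequality \eqref{E:Weak} holds with $C=K=e^{-1/2}+\int_0^1e^{-s^2/2}\,ds$, and with no smaller constant.
\end{corollary}

\begin{proof}
Since $B(f,\sqrt\lambda)\ge\sqrt\lambda$, inequality \eqref{E:Iter} rearranges to \eqref{E:Weak} with $C=K$. Conversely, if \eqref{E:Weak} holds with some $C$, then $1\le C\La|\varphi|\Ra_J$ whenever $S_J^2\varphi\ge1$ a.e. Therefore $1\le C\,\bL_b(0,1)=C/K$.
\end{proof}

\begin{remark}
The bound \eqref{E:Weak} with $C=K$ remains true if the term $f^2=\La\varphi\Ra_J^2$ is added to $S_J^2\varphi$. In that case, start the iteration from $r_0=\sqrt{(\lambda-f^2)_+}$, and note that \eqref{E:MI} with $x=0$, $a=f$ gives $B(f,r_0)\ge\sqrt\lambda$.
\end{remark}

\section{Proof of the Boundary Value $\bL_b$}\label{S:Boundary}

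\begin{proof}[Proof of Theorem \ref{T:Lb}]
The inequality $\bL_b(f,\lambda)\ge B(f,\sqrt\lambda)/K$ is contained in \eqref{E:Iter}. For the converse, rescale so that $J=[0,1)$ and $\lambda=1$, and write $\bE$ for the integral over $J$. Let $\eps_1,\eps_2,\dots$ be the Rademacher functions, and let $W_m:=\eps_1+\dots+\eps_m$, with $W_0=0$. If $|f|\ge1$, the function $\varphi=f+\eps_1$ has $S_J^2\varphi=1$ and $\bE|\varphi|=|f|=B(f,1)/K$. So let $|f|<1$. We must show that $\bL_b(f,1)\le\Psi(f)/K$.

\medskip

\emph{The example.} Fix $n\ge1$ and define
$$
X_k:=f\sqrt n+W_k,\qquad T:=\min\{k\ge0:\ |X_k|\ge\sqrt{n-k}\},\qquad R:=\sqrt{n-T}.
$$
Then $1\le T\le n$ and $R\le|X_T|\le\sqrt{n-T+1}+1\le R+2$. Put
$$
\varphi:=\frac{X_T+R\,\eps_{n+1}}{\sqrt n}=f+\frac1{\sqrt n}\Big(\sum_{k=1}^n\unit_{\{T\ge k\}}\,\eps_k+R\,\eps_{n+1}\Big).
$$
The coefficient of each sign depends only on the preceding signs, so these terms are the dyadic martingale differences of $\varphi$. Thus $\bE\varphi=f$ and $S_J^2\varphi=(T+R^2)/n=1$ everywhere. Since $|X_T|\ge R$, averaging over $\eps_{n+1}$ gives
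\begin{equation}\label{E:Example}
\bL_b(f,1)\le\bE|\varphi|=\frac{\bE|X_T|}{\sqrt n}\le\frac{\bE R+2}{\sqrt n}.
\end{equation}

\emph{The estimate of $\bE R$.} Let $Z$ be a standard normal variable and $c:=\sqrt{2/\pi}$. Then $\bE|\tau+Z|=c\Psi(\tau)$, because both sides equal $c$ at $\tau=0$ and have derivative $c\Phi(\tau)$. The variables $W_m/\sqrt m$ converge in law to $Z$ by the central limit theorem, and they are bounded in $L^2$. So for each fixed $\tau$,
\begin{equation}\label{E:CLT}
\bE|\tau\sqrt m+W_m|=c\Psi(\tau)\sqrt m+o(\sqrt m),\qquad m\to\infty.
\end{equation}
Taking $\tau=1$, we find numbers $e_n=o(\sqrt n)$ such that
$$
\bE|\sqrt m+W_m|\ge cK\sqrt m-e_n\qquad\text{for all }0\le m\le n.
$$

Now let the walk run on from time $T$ to time $n$. Conditionally on $T=n-m$ and on the first $n-m$ signs, $X_n-X_T$ has the law of $W_m$, while $|X_T|\ge\sqrt m=R$. The function $y\mapsto\bE|y+W_m|$ is even and convex, hence non-decreasing in $|y|$. So the conditional expectation of $|X_n|$ is at least $\bE|\sqrt m+W_m|\ge cKR-e_n$. Averaging, and using \eqref{E:CLT} with $\tau=f$, we obtain
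$$
cK\,\bE R\le\bE|X_n|+e_n=c\Psi(f)\sqrt n+o(\sqrt n).
$$
Letting $n\to\infty$ in \eqref{E:Example} yields $\bL_b(f,1)\le\Psi(f)/K$.
\end{proof}

\end{document}
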